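# Complete conformal metrics on ℝⁿ with prescribed periodic scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation
$$-\Delta u=K(x)u^{\frac{n+2}{n-2}},\qquad u>0\ \text{ in }\mathbb R^n,$$
where $K$ is smooth and periodic, and ask when some solution defines a complete conformal metric. In dimensions three and four we prove that a periodic function which is positive somewhere is the scalar curvature of such a metric if and only if it is not constant. Nothing is assumed about its critical points. The central case is that of mean zero, where no periodic solution exists. For it we construct, in every dimension, solutions decaying like $|x|^{-(n-2)/4}$. Functions of positive mean are also treated in every dimension. For each $n\ge5$ we give a sign-changing periodic $K$ admitting no positive solution at all, so the restriction on the dimension is sharp.

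## 1. Introduction

Which functions on $\mathbb R^n$, $n\ge 3$, are scalar curvatures of complete metrics conformal to the flat one? After a constant rescaling, this classical question concerns the equation
$$-\Delta u=K(x)u^p,\qquad u>0\ \text{ in }\mathbb R^n,\qquad p=\frac{n+2}{n-2}.\tag{1.1}$$
We call a solution *complete* if $u^{4/(n-2)}|dx|^2$ is complete.

Ni [20] found complete solutions when $K$ decays faster than $|x|^{-2}$; see [3] for later work on decaying coefficients that change sign. Ding and Ni [9] obtained slowly decaying solutions for radial, decreasing $K$. If $K$ is a positive constant, Caffarelli, Gidas and Spruck [4] showed that every solution is a standard bubble, so none is complete.

In this paper $K$ is smooth and periodic with respect to a lattice $\Gamma$. We put $\mathbb T=\mathbb R^n/\Gamma$ and denote means over $\mathbb T$ by a bar. Y.Y. Li [15, 16] constructed multi-bump solutions for periodic $K$ under conditions near its maximum points. Li, Wei and Xu [17] placed bumps on infinite lattices under a flatness assumption. Finite-energy solutions decay like $|x|^{2-n}$ and are not complete.

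One way to get a complete solution is to solve (1.1) on $\mathbb T$. For $K\not\equiv0$ this requires that $K$ change sign and $\bar K<0$ [12]. Escobar and Schoen [10] proved the converse in low dimensions.

**Theorem A.** *If $n\in\{3,4\}$, $K$ changes sign and $\bar K<0$, then (1.1) has a periodic solution.*

Li, Wu and Zhou [18] recently showed that Theorem A fails for $n\ge5$. Results on the torus say nothing when $\bar K\ge0$, and they do not exclude non-periodic solutions. This leaves the following problem.

**(Q): For which periodic functions $K$ does (1.1) have a complete solution?**

Our main result answers it in dimensions three and four.

**Theorem 1.1.** *Let $n\in\{3,4\}$. Equation (1.1) has a bounded complete solution if and only if either $K\equiv0$, or $K$ is nonconstant and positive somewhere. If $K$ is positive somewhere, or is real analytic, the word "bounded" can be omitted.*

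The existence part rests on two results valid in all dimensions. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Theorem 1.2.** *Let $n\ge3$, $\bar K=0$ and $K\not\equiv0$. Then (1.1) has a sequence of solutions with $\sup u\to0$, each satisfying $u\asymp\langle x\rangle^{-(n-2)/4}$.*

**Theorem 1.3.** *Let $n\ge3$, $\bar K>0$ and $K$ be nonconstant. Then (1.1) has a sequence of solutions with $\sup u\to0$, each satisfying $u\asymp\langle x\rangle^{-(n-2)/2}$.*

**Remark 1.4.** All these solutions are complete. The end of the metric is bi-Lipschitz to a cone in Theorem 1.2 and to a half-cylinder in Theorem 1.3.

Our second aim is to show that the dimension cannot be raised in Theorem 1.1. The next result excludes all solutions, whereas [18] excludes periodic ones.

**Theorem 1.5.** *For every $n\ge5$ there is a smooth, periodic, sign-changing $K$ for which (1.1) has no solution.*

The main points of the proofs are as follows.

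(**1**) Equation (1.1) contains no small parameter, so we use the ratio of the period to the width of the solution. At large scales the oscillation of $K$ acts as an extra term $p\sigma u^{2p-1}$, where $\sigma>0$ for every nonconstant $K$. Such corrector terms are familiar in homogenization, see [1]. If $\bar K=0$, this supercritical term is the entire effective nonlinearity. Our linear theory at its radial solution follows the separation of variables in [6].

(**2**) If $\bar K>0$, the extra term balances the innermost bubble of an infinite tower. Finite towers were built in [7], and Delaunay ends in [19, 22]. We obtain estimates independent of the number of bubbles from exact Pohozaev-type identities.

(**3**) The position of the solution relative to $\Gamma$ is invisible in our expansions. As with the rotation angle in [8, 14], we leave this compact parameter to a final variational argument. For $\bar K=0$ the energy is infinite and has to be renormalized first.

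We do not decide whether a non-analytic $K\le0$ can admit unbounded complete solutions. We also leave the following unanswered.

**Open Question: For $n\ge5$, which sign-changing periodic functions of negative mean admit a complete solution?**

Section 2 collects notation and classical facts. Sections 3 and 4 prove Theorem 1.2, and Section 5 proves Theorem 1.3. Theorems 1.5 and 1.1 are proved in Section 6. The Appendix contains the linear theory used in Section 3.

## 2. Preliminaries

Put $\nu=\frac{n-2}2$, $b_0=(n-2)|\mathbb S^{n-1}|$ and $G(x)=b_0^{-1}|x|^{2-n}$. Every smooth periodic $b$ with $\bar b=0$ can be written as $b=\operatorname{div}B$, with $B$ periodic and $\|B\|_{C^1}\le C\|b\|_{C^1}$. Define the periodic function $\chi$ and the number $\sigma$ by
$$-\Delta\chi=K-\bar K,\qquad\bar\chi=0,\qquad\sigma=\overline{K\chi}=\overline{|\nabla\chi|^2}.$$
Then $\sigma>0$ unless $K$ is constant. We use three classical facts.

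**(F1)** [11] Let $q>p$, $\lambda>0$ and $m=2/(q-1)$. The radial solution of $-\Delta w=\lambda w^q$ with $w(0)=1$ is positive and decreasing on $[0,\infty)$. Moreover $\lambda r^2w^{q-1}\to m(n-2-m)$ as $r\to\infty$.

**(F2)** [2] The bubble $U(y)=\langle y\rangle^{2-n}$ solves $-\Delta U=n(n-2)U^p$. The finite-energy kernel of the linearized equation is spanned by $Z_0=y\cdot\nabla U+\nu U$ and $Z_\alpha=\partial_\alpha U$, $1\le\alpha\le n$.

**(F3)** [13, 21] If $u\ge0$ and $\Delta u\ge cu^p$ in $B_r(x)$, then $u(x)\le C(cr^2)^{-1/(p-1)}$.

## 3. The Lyapunov–Schmidt Reduction

In Sections 3 and 4 we assume $\bar K=0$ and $K\not\equiv0$. Set
$$m=\frac{n-2}4,\qquad q=2p-1,$$
so that $m(p-1)=1$, $m(q-1)=2$ and $n=4m+2$. For $\varepsilon>0$, $\theta\in\mathbb T$ and periodic $b$, write $b^\varepsilon(y)=b(\theta+y/\varepsilon)$. We look for
$$u(x)=\varepsilon^m\mathsf u(\varepsilon(x-\theta)),\qquad \mathsf u=v+\varepsilon\chi^\varepsilon v^p.\tag{3.1}$$
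Then (1.1) reads $\Delta\mathsf u+\varepsilon^{-1}K^\varepsilon\mathsf u^p=0$. With $a=1+\varepsilon p\chi^\varepsilon v^{p-1}$, differentiation gives
$$\Delta\mathsf u+\varepsilon^{-1}K^\varepsilon\mathsf u^p=a\,\mathcal N(v),\qquad\mathcal N(v)=\Delta v+p\sigma v^q+\mathcal O(v)+\varepsilon\mathcal R(v),\tag{3.2}$$
where
$$\mathcal O(v)=2(\nabla\chi)^\varepsilon\cdot\nabla v^p+p(K\chi-\sigma)^\varepsilon v^q,$$
$$\mathcal R(v)=R_0v^{3p-2}+v^{2p-2}R_1\cdot\nabla v+R_2v^{p-2}|\nabla v|^2 .$$
Each $R_i$ is a fixed smooth function on $\mathbb T\times(-t_0,t_0)$, evaluated at $(\theta+y/\varepsilon,\varepsilon v^{p-1})$. The periodic coefficients in $\mathcal O$ have mean zero.

Let $w$ be given by (F1) with $\lambda=p\sigma$. Then $w\asymp\langle y\rangle^{-m}$ and $|\nabla^jw|\le C_j\langle y\rangle^{-m-j}$.

### 3.1. Linear Theory

Let $\mathcal A=\Delta+P$ with $P=p\sigma qw^{q-1}$. By (F1), $r^2P\to3m^2+6m$. The convergence is exponential in $t=\log r$, since $r^mw$ tends to a linearly stable equilibrium of an autonomous equation in $t$. For radial $\phi=r^{-m}\psi(t)$ we therefore have
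$$r^{m+2}\mathcal A\phi=\psi''+2m\psi'+\big(6m+O(e^{-ct})\big)\psi,\qquad t\to\infty.\tag{3.3}$$
The characteristic roots are $-m\pm\sqrt{m^2-6m}$.

We use the norms
$$\|g\|_\tau=\sup\langle y\rangle^\tau|g|,\qquad|h|_\tau=\|h\|_\tau+\sup_y\langle y\rangle^{\tau+1/4}[h]_{C^{1/4}(B(y,\langle y\rangle/2))},$$
and $\|\phi\|_*=\|\phi\|_\beta+|\nabla\phi|_{\beta+1}$, where
$$\beta=m+\tfrac18\quad(n\ge5),\qquad\beta=2m+\tfrac18\quad(n=3,4).$$
Note that $m<\beta<\min\{m+1,n-2\}$. Let $\mathcal Y=\{\Delta\psi:\|\psi\|_*<\infty\}$, normed by $\|\psi\|_*$.

For $n\ge5$, let $\mathcal X=\{\phi:\|\phi\|_*<\infty\}$ and put $\zeta_j=0$.

For $n=3,4$, let $Z=mw+rw'$, which solves $\mathcal AZ=0$. Let $Y_0$ be the radial solution on $r>0$ chosen so that $r^{n-1}(ZY_0'-Z'Y_0)=1$. Let $Y$ be a smooth radial function which vanishes near $0$ and equals $Y_0$ for $r\ge1$. The roots of (3.3) are now non-real, so the $j$-th derivatives of $Z$ and $Y$ are $O(\langle y\rangle^{-2m-j})$ for $j\le2$. We take
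$$\mathcal X=\{\phi=dY+\tilde\phi\},\qquad\|\phi\|_{\mathcal X}=|d|+\|\tilde\phi\|_* ,$$
and $\zeta_j=\psi_0\,\partial_jw$ for $1\le j\le n$. Here $\psi_0\ge0$ is a nonzero radial function in $C_c^\infty(\mathbb R^n)$.

**Proposition 3.1.** *There is a bounded linear map $\mathcal Y\ni f\mapsto(\phi,c)\in\mathcal X\times\mathbb R^n$ such that*
$$\mathcal A\phi=f+\sum_jc_j\zeta_j,\qquad\int\zeta_j\phi=0\quad(1\le j\le n).$$

The proof is given in Appendix A. The next lemma shows that oscillating terms are small in $\mathcal Y$.

**Lemma 3.2.** *We have $\|g+\operatorname{div}\mathbf f\|_{\mathcal Y}\le C(\|g\|_{\beta+2}+|\mathbf f|_{\beta+1})$. If $b$ is smooth and periodic with $\bar b=0$, and $\varepsilon$ is small, then*
$$\|b^\varepsilon h\|_{\mathcal Y}\le C\|b\|_{C^1}\,\varepsilon^{3/4}\big(\|h\|_{\beta+5/4}+\|\nabla h\|_{\beta+9/4}\big),\tag{3.4}$$
$$\|b^\varepsilon h\|_{\mathcal Y}\le C\|b\|_{C^1}\,\varepsilon^{1/4}|h|_{\beta+7/4}.\tag{3.5}$$

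*Proof.* Since $0<\beta<n-2$, the function $G*g+\nabla G*\mathbf f$ is $O(\langle y\rangle^{-\beta})$. Interior $C^{1,1/4}$ estimates on the balls $B(y,\langle y\rangle/2)$ give the first assertion.

For (3.4), write $b^\varepsilon h=\operatorname{div}(\varepsilon B^\varepsilon h)-\varepsilon B^\varepsilon\cdot\nabla h$ and use $[B^\varepsilon]_{C^{1/4}}\le C\varepsilon^{-1/4}$.

For (3.5), assume $|h|_{\beta+7/4}=1$ and let $h_1$ be the mollification of $h$ at scale $\varepsilon$. Then $|h_1|_{\beta+7/4}\le C$ and
$$|h-h_1|+\varepsilon|\nabla h_1|\le C\varepsilon^{1/4}\langle y\rangle^{-\beta-2}.$$
Apply the first assertion to $b^\varepsilon h=b^\varepsilon(h-h_1)-\varepsilon B^\varepsilon\cdot\nabla h_1+\operatorname{div}(\varepsilon B^\varepsilon h_1)$. ∎

### 3.2. Nonlinear Analysis

**Proposition 3.3.** *For small $\varepsilon$ there is a $C^1$ map $\mathbb T\ni\theta\mapsto(\phi,c)\in\mathcal X\times\mathbb R^n$, with $\|\phi\|_{\mathcal X}+|c|\le C\varepsilon^{1/4}$, such that $v=w+\phi$ is smooth and*
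$$a^2\mathcal N(v)=\sum_jc_j\zeta_j,\qquad\int\zeta_j\phi=0.\tag{3.6}$$

*Proof.* Put $Q(\phi)=p\sigma\big((w+\phi)^q-w^q-qw^{q-1}\phi\big)$. The equation in (3.6) is $\mathcal A\phi=f+\sum c_j\zeta_j$ with
$$f=-Q(\phi)-\mathcal O(w+\phi)-\varepsilon\mathcal R(w+\phi)+(a^{-2}-1)\sum c_j\zeta_j .$$

Let $\beta_0=\beta$ for $n\ge5$ and $\beta_0=2m$ for $n=3,4$. Then $\|\phi\|_{\beta_0}+|\nabla\phi|_{\beta_0+1}\le C\|\phi\|_{\mathcal X}$. On a small ball $\|\phi\|_{\mathcal X}+|c|\le\delta$ we have $v\asymp w$, and the terms of $f$ are estimated in $\mathcal Y$ as follows.

- $Q$ decays like $\langle y\rangle^{m-2-2\beta_0}$, and $2\beta_0-m\ge\beta$. So $Q(0)=0$ and $Q$ has Lipschitz constant $C\delta$.
- $\mathcal R$ and its differences decay like $\langle y\rangle^{-m-3}$. So the last two terms of $f$ have size and Lipschitz constant $O(\varepsilon)$.
- Since $m+2\ge\beta+\frac54$, (3.4) gives $\|\mathcal O(w)\|_{\mathcal Y}\le C\varepsilon^{3/4}$.
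- The maps $\phi\mapsto\nabla v^p-\nabla w^p$ and $\phi\mapsto v^q-w^q$ are Lipschitz for the norm $|\cdot|_{\beta_0+2}$, and $\beta_0+2\ge\beta+\frac74$. By (3.5), $\mathcal O$ has Lipschitz constant $C\varepsilon^{1/4}$.

Composing with the operator of Proposition 3.1 gives a contraction of the ball, for $\delta$ and then $\varepsilon$ small.

For fixed $\varepsilon$, the map $(\theta,\phi,c)\mapsto f\in\mathcal Y$ is $C^1$. Indeed $(1+\phi/w)^s$ depends analytically on $\phi$, and the bounds in Lemma 3.2 are linear in $b$. Hence the fixed point is $C^1$ in $\theta$. Elliptic regularity shows that $v$ is smooth. ∎

## 4. Proof of Theorem 1.2

Whenever $\sum c_j\zeta_j=0$, (3.1) gives a solution of (1.1) with $u\asymp\varepsilon^m\langle\varepsilon(x-\theta)\rangle^{-m}$. For $n\ge5$ this holds for every $\theta$, and the theorem follows on letting $\varepsilon\to0$.

Now let $n\in\{3,4\}$, so that $m\le\frac12$, and fix a small $\varepsilon$. We must find $\theta$ with $c(\theta)=0$.

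**Step 1: the Lagrangian.** Subtract from $\frac12|\nabla\mathsf u|^2-\frac{K^\varepsilon}{\varepsilon(p+1)}\mathsf u^{p+1}$ the divergence of
$$(\nabla\chi)^\varepsilon\Big(\frac{v^{p+1}}{p+1}+\frac\varepsilon2\chi^\varepsilon v^{2p}\Big).$$
What remains is
$$\mathcal L=\frac12a^2|\nabla v|^2+\frac12(K\chi)^\varepsilon v^{2p}-\frac{K^\varepsilon}{\varepsilon(p+1)}\big(\mathsf u^{p+1}-v^{p+1}\big),$$
a function of $(\theta+y/\varepsilon,v,\nabla v)$. Since $\partial\mathsf u/\partial v=a$, (3.2) and (3.6) give
$$\mathcal L_v-\operatorname{div}\mathcal L_{\nabla v}=-a^2\mathcal N(v)=-\sum c_j\zeta_j .$$
Expanding, with $\phi=O(|y|^{-2m})$, we find for large $|y|$ that
$$\mathcal L=\tfrac12|\nabla w|^2-\tfrac12(K\chi)^\varepsilon w^{2p}+O(|y|^{-3m-2}).\tag{4.1}$$

**Step 2: the renormalized energy.** Let $\eta(y)=\eta_0(y/R)$, where $\eta_0$ is a radial cutoff equal to $1$ near $0$ and $R$ is large. With $\phi=dY+\tilde\phi$, define a $C^1$ function on $\mathbb T$ by
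$$F_R(\theta)=\int\eta\,\mathcal L+\int\phi\,\nabla w\cdot\nabla\eta+\frac{d^2}2\int Y\,\nabla Y\cdot\nabla\eta .$$
We claim that, uniformly in $\theta$,
$$\partial_{\theta_i}F_R=\varepsilon\sum_jc_j\int\zeta_j\,\partial_iv+O(R^{-1/8}).\tag{4.2}$$

Denote $\partial_{\theta_i}$ by a dot, and put $\varphi=\dot\phi-\varepsilon\partial_iv$. The explicit dependence of $\mathcal L$ on $\theta$ and $y$ is through $\theta+y/\varepsilon$, so the total derivatives satisfy
$$\dot{\mathcal L}-\varepsilon\,\partial_i\mathcal L=\mathcal L_v\varphi+\mathcal L_{\nabla v}\cdot\nabla\varphi.$$
Multiply by $\eta$, integrate by parts and use $\int\zeta_j\dot\phi=0$. This gives
$$\int\eta\,\dot{\mathcal L}=\varepsilon\sum_jc_j\int\zeta_j\partial_iv-\varepsilon\int\mathcal L\,\partial_i\eta-\int\varphi\,a^2\nabla v\cdot\nabla\eta .\tag{4.3}$$

We have $\int|\nabla\eta|\le CR^{4m+1}$. Hence a factor $O(R^{-3m-2})$ in either of the last two integrals contributes $O(R^{m-1})$.

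Insert (4.1) in the first of these integrals. The radial terms give zero, because $\partial_i\eta$ is odd. The term containing $(K\chi-\sigma)^\varepsilon$ is $O(R^{2m-2})$ after one integration by parts.

For the second integral, on the support of $\nabla\eta$ we have
$$\varphi\,a^2\nabla v=-\varepsilon\,\partial_iw\,\nabla w+\dot\phi\,\nabla w+d\dot d\,Y\nabla Y+O(R^{-3m-2}+R^{-2m-\beta-1}).$$
The first term gives zero by oddness. The next two are cancelled by the derivatives of the correction terms in $F_R$. The remainder contributes $O(R^{m-1}+R^{2m-\beta})$. This proves (4.2).

**Step 3: choice of $\theta$.** Let $\theta_R$ maximize $F_R$, and let $\theta$ be a limit point of $\theta_R$ as $R\to\infty$. By (4.2), $\sum_jc_j(\theta)\int\zeta_j\partial_iv=0$ for all $i$. The matrix $\int\zeta_j\partial_iv$ is within $C\varepsilon^{1/4}$ of a fixed positive multiple of the identity. Hence $c(\theta)=0$. ∎

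## 5. Proof of Theorem 1.3

Multiplying $u$ by a constant, we may assume $\bar K=n(n-2)$. Put $k=K-\bar K$.

Fix $A>1$, to be chosen at the end. Let $L$ be large, $\rho=L^{2/\nu}$ and $J\ge2$. The parameters are
$$\xi_1\in\mathbb R^n,\qquad s_1,\dots,s_J\in[A^{-1},A],\qquad z_2,\dots,z_J\in\overline{B_{1/2}} .$$
They determine
$$\delta_1=Ls_1,\qquad\delta_{j+1}=\rho s_{j+1}\delta_j,\qquad\xi_{j+1}=\xi_j+\delta_{j+1}z_{j+1},$$
$$U_j(x)=\delta_j^{-\nu}U\Big(\frac{x-\xi_j}{\delta_j}\Big),\qquad W=\sum_{j=1}^JU_j.$$
All constants, and all terms $o(1)$ as $L\to\infty$, are uniform in $J$, in the indices and in the parameters.

Let $\ell(x)=\delta_1+|x-\xi_1|$. Since $|\xi_j-\xi_1|\le\frac34\delta_j$, we have $U_j\asymp\delta_j^\nu(\delta_j+\ell)^{-2\nu}$. Put $r_0=\delta_1$, $r_J=\infty$, and $r_j=\sqrt{\delta_j\delta_{j+1}}$ for $1\le j<J$. Summing geometric series gives
$$W\le CU_j\ \text{ on }\{r_{j-1}\le\ell\le2r_j\},\qquad W^p\le C\sum_jU_j^p,\qquad W^{p-1}\le C\ell^{-2}.\tag{5.1}$$
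Using $U_i\le C\delta_i^\nu\ell^{-2\nu}$ when $i<l$, and $U_i\le\delta_i^{-\nu}$ when $i\ge l$, we also get
$$\int U_iU_l^p\Big(1+\frac{\delta_l}\ell\Big)\le C\min\Big\{\frac{\delta_i}{\delta_l},\frac{\delta_l}{\delta_i}\Big\}^\nu.\tag{5.2}$$
For fixed $T>4$, let $E_T=\bigcup_j\{\delta_j/T\le\ell\le T\delta_j\}$. On its $j$-th piece, $|W-U_j|+\ell|\nabla(W-U_j)|=o(1)U_j$.

### 5.1. The projected problem

We work in the space of $C^1$ functions with finite norm $\|\phi\|=\sup(|\phi|+\ell|\nabla\phi|)/W$.

**Lemma 5.1.** *Let $|f|\le W^p$. Then $\|G*f\|\le C$. If $f=0$ on $E_T$, then $\|G*f\|\le C/T$. If $\ell|\nabla f|\le W^p$, then $\|G*(kf)\|\le CL^{-1/2}$.*

*Proof.* The first claim follows from (5.1) and
$$G*U_j^p\le CU_j,\qquad|\nabla G|*U_j^p\le CU_j/(\delta_j+\ell).\tag{5.3}$$

The right sides of (5.3) gain a factor $C/T$ if $U_j^p$ is restricted to $\{\ell<\delta_j/T\}\cup\{\ell>T\delta_j\}$. Indeed, in the variable $y=(x-\xi_j)/\delta_j$, the first set lies in a ball of radius $1/T$, and on the second $U^p\le CT^{-1}\langle y\rangle^{-n-1}$. This gives the second claim.

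For the third, write $k=\operatorname{div}B$. Then
$$|G*(kf)|\le C|\nabla G|*W^p+CG*(W^p/\ell)\le CW/L.$$
The Laplacian of $G*(kf)$ is $O(W\ell^{-2})$. The interior gradient estimate on balls of radius $\ell L^{-1/2}$ completes the proof. ∎

Fix a nonzero radial $\psi_1\ge0$ in $C_c^\infty(\{1<|y|<2\})$. For $0\le\alpha\le n$ put
$$\zeta_{j\alpha}(x)=\delta_j^{-\nu-2}(\psi_1Z_\alpha)\Big(\frac{x-\xi_j}{\delta_j}\Big).$$
Given numbers $c_{j\alpha}$, let $\mu_j=\sum_\alpha c_{j\alpha}\zeta_{j\alpha}$ and $\mu=\sum_j\mu_j$. The $\mu_j$ have disjoint supports, and $|\mu|+\ell|\nabla\mu|\le C|c|_\infty W^p$.

**Proposition 5.2.** *For large $L$ there are $u=W+\phi$ and $c$, with $\|\phi\|+|c|_\infty=o(1)$, such that*
$$u=G*(Ku^p+\mu),\qquad\int\zeta_{j\alpha}(u-U_j)=0\quad\text{for all }j,\alpha.\tag{5.4}$$
*They are $C^1$ in the parameters, and $u$ is translated when $\xi_1$ is translated by an element of $\Gamma$.*

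*Proof.* We first show that solutions of
$$\phi-G*(p\bar KW^{p-1}\phi+\mu)=g,\qquad\int\zeta_{j\alpha}\phi=d_{j\alpha}\tag{5.5}$$
satisfy $\|\phi\|+|c|_\infty\le C(\|g\|+|d|_\infty)$.

Otherwise there is a sequence with $L\to\infty$, $\|\phi\|+|c|_\infty=1$ and $\|g\|+|d|_\infty\to0$. Choose any indices $j$ along it. A subsequence of $\delta_j^\nu\phi(\xi_j+\delta_jy)$ converges locally uniformly, away from at most one point, to some $\phi_\infty$ with $|\phi_\infty|\le U$. The singularity is removable, and
$$-\Delta\phi_\infty-p\bar KU^{p-1}\phi_\infty=\sum_\alpha c_\alpha\psi_1Z_\alpha,\qquad\int\psi_1Z_\alpha\phi_\infty=0,$$
where $c_\alpha=\lim c_{j\alpha}$. Testing with the $Z_\alpha$ gives $c_\alpha=0$, and then (F2) gives $\phi_\infty=0$.

The indices were arbitrary, so $|c|_\infty\to0$ and $\sup_{E_T}|\phi|/W\to0$ for each $T$. Lemma 5.1 and (5.5) now give $\|\phi\|\le C/T+o(1)$, a contradiction for large $T$.

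For finite $J$ the operator $\phi\mapsto G*(W^{p-1}\phi)$ is compact. So (5.5) is uniquely solvable by the Fredholm alternative.

Problem (5.4) is (5.5) with $d_{j\alpha}=-\int\zeta_{j\alpha}(W-U_j)=o(1)$ and
$$g=\bar K\,G*\Big(W^p-\sum U_j^p\Big)+\bar K\,G*\big(u^p-W^p-pW^{p-1}\phi\big)+G*(ku^p).$$
By Lemma 5.1, the first term has norm $o(1)$. On $\|\phi\|\le\delta$, the second vanishes at $\phi=0$ and has Lipschitz constant $C\delta$. The third has norm and Lipschitz constant $O(L^{-1/2})$. The contraction principle gives a locally unique solution, and the implicit function theorem gives its regularity in the parameters. ∎

### 5.2. Computation of Projections

Define $F=\frac12\int|\nabla u|^2-\frac1{p+1}\int Ku^{p+1}$. It is a $C^1$ function of the parameters, periodic in $\xi_1$.

Varying $\log s_{j+1}$ dilates the bubbles with index greater than $j$ about $\xi_j$, where $\xi_0:=\xi_1$. Varying $z_{j+1}$ translates the same bubbles, and varying $\xi_1$ translates all of them. To each variation associate
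$$X=\mathbf x\cdot\nabla+\tfrac1{p+1}\operatorname{div}\mathbf x,$$
with $\mathbf x=x-\xi_j$, $\ \mathbf x=\delta_{j+1}e_\alpha$, or $\mathbf x=e_\alpha$ (and $j=0$), respectively. Define $X^*$ by $\int fXg=-\int gX^*f$.

Under the variation, $\dot\zeta_{i\alpha}=-X^*\zeta_{i\alpha}$ for $i>j$, and $\dot\zeta_{i\alpha}=0$ for $i\le j$. By (5.4), $\int\zeta_{i\alpha}u$ does not depend on the parameters. Hence we have the exact formula
$$\dot F=\int\mu\,\dot u=-\sum_{i>j}\int\mu_i\,Xu .\tag{5.6}$$

**Lemma 5.3.** *Let $\gamma=\sigma\int U^{2p}>0$. Then $L^2\,\partial F/\partial\log s_1=\gamma s_1^{-2}+o(1)$. For $i\ge2$,*
$$L^2\frac{\partial F}{\partial\log s_i}=\nu b_0s_i^{-\nu}U(z_i)+o(1),\qquad L^2\nabla_{z_i}F=-b_0s_i^{-\nu}\nabla U(z_i)+o(1).$$

*Proof.* Put $f=\bar Ku^p+\mu$ and $\omega=G*(ku^p)$. Then $u=G*f+\omega$ and $|f|+\ell|\nabla f|\le CW^p$.

**Step 1: an identity.** If $j=0$, let $\eta=1$. If $j\ge1$, let $\eta$ be a cutoff equal to $0$ on $\{\ell\le r_j\}$ and to $1$ on $\{\ell\ge2r_j\}$, with $|\nabla\eta|\le C/r_j$. Put $h=G*((1-\eta)f)$.

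Symmetrizing the double integral shows that $\int\eta f\,X(G*(\eta f))=0$. Also $u^pXu=\frac1{p+1}\operatorname{div}(\mathbf xu^{p+1})$. Since $\sum_{i>j}\mu_i=\eta(f-\bar Ku^p)$, formula (5.6) becomes
$$\dot F=-\int\eta f\,Xh+\int\omega\,X^*(\eta f)-\frac{\bar K}{p+1}\int u^{p+1}\,\mathbf x\cdot\nabla\eta .\tag{5.7}$$

**Step 2: the size of $\omega$.** From $k=-\Delta\chi$ we obtain
$$\omega=\chi u^p+2\nabla G*(\chi\nabla u^p)-G*(\chi\Delta u^p).$$
By the equation and (5.1), $|\nabla u^p|\le CW^p/\ell$ and $|\Delta u^p|\le CW^p/\ell^2$. Split space into the regions $\{r_{i-1}\le\ell<r_i\}$ and apply (5.3). This gives
$$|\omega|\le C\sum_ir_{i-1}^{-2}U_i,\qquad\text{where }\ r_0^{-2}\le CL^{-2},\quad\sum_{i\ge2}r_{i-1}^{-2}\le CL^{-2}\rho^{-1}.\tag{5.8}$$

**Step 3: the case $j\ge1$.** Recall that $\rho^{-\nu}=L^{-2}$. The last term of (5.7) is
$$O\big((r_j/\delta_{j+1})^{n-1}\big)=O(\rho^{-(n-1)/2})=o(L^{-2}).$$
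Next, $|X^*(\eta f)|\le C\sum_{l>j}U_l^p(1+\delta_l/\ell)$. By (5.2) and (5.8), the middle term is $O(L^{-2}(\rho^{-\nu}+\rho^{-1}))=o(L^{-2})$.

For the first term, (5.3) gives $|Xh|\le CU_j(1+\delta_{j+1}/\ell)$ on the support of $\eta$, and $|\eta f|\le C\sum_{l>j}U_l^p$. By (5.2), the terms with $l\ge j+2$ in this bound contribute $o(L^{-2})$. Moreover,
$$\int(1-\eta)f=(b_0+o(1))\delta_j^\nu,\qquad\int|(1-\eta)f|\le C\delta_j^\nu .$$

Use the variable $y=(x-\xi_j)/\delta_{j+1}$ and write $z=z_{j+1}$. In this variable the support of $1-\eta$ shrinks to $0$. Locally uniformly away from $0$, we therefore have $\delta_{j+1}^{2\nu}\delta_j^{-\nu}h\to|y|^{2-n}$ in $C^1$, and $\delta_{j+1}^{\nu+2}\eta f-\bar KU(y-z)^p\to0$. Dominated convergence yields
$$\int\eta f\,Xh=L^{-2}s_{j+1}^{-\nu}\Big(\bar K\int U(y-z)^p\,\hat X|y|^{2-n}\,dy+o(1)\Big),$$
where $\hat X=y\cdot\nabla+\nu$ or $\hat X=\partial_\alpha$. Since $\bar K\int U(y-z)^p|y|^{2-n}dy=b_0U(z)$, the main term in the bracket is $-\nu b_0U(z)$ or $b_0\partial_\alpha U(z)$, respectively. This proves the formulas for $i=j+1\ge2$.

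**Step 4: the case $j=0$.** Now (5.7) reads $\dot F=\int\omega X^*f$. Compare $X^*f$ with $X^*(\bar KU_1^p)=-\Delta XU_1$. Their difference is $o(1)U_1^p$ on $\{\ell\le T\delta_1\}$ for each $T$, and is $O(W^p)$ everywhere. By (5.2) and (5.8),
$$\dot F=\int ku^p\,XU_1+o(L^{-2})=-\int\chi\,\Delta(u^pXU_1)+o(L^{-2}).$$

The last integrand is $O(U_1W^p\ell^{-2})$, so the set $\{\ell>T\delta_1\}$ contributes $O(T^{-2}L^{-2})$. On the complement, expand the Laplacian, substitute $-\Delta u=Ku^p+\mu$, and rescale by $\delta_1$. Then $u\to U$ in $C^1$ and $\mu\to0$, while $\chi\rightharpoonup0$ and $K\chi\rightharpoonup\sigma$. Only the term $pK\chi u^{2p-1}XU_1$ survives. Thus
$$\delta_1^2\dot F=p\sigma\int U^{2p-1}Z_0+o(1)=\sigma\int U^{2p}+o(1).\qquad∎$$

### 5.3. Variational reduction

Let $\tilde F=L^2F-\sum_{j=1}^J\log s_j$, defined on
$$\mathcal D=\mathbb T\times[A^{-1},A]^J\times\overline{B_{1/2}}^{\,J-1}.$$
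By Lemma 5.3 we can fix $A$ so that the following holds for all large $L$ and all $J$:
$$\partial_{s_j}\tilde F>0\ \text{ if }s_j=A^{-1},\qquad\partial_{s_j}\tilde F<0\ \text{ if }s_j=A,\qquad z_j\cdot\nabla_{z_j}\tilde F>0\ \text{ if }|z_j|=\tfrac12 .$$

Then $\tilde F$ has an interior critical point, by Ważewski's argument (see [5]). Indeed, suppose it has none. Take a smooth vector field close enough to $-\nabla\tilde F$ that $\tilde F$ strictly decreases along it and the boundary signs persist. Every trajectory leaves $\mathcal D$ in bounded time, transversally, through a face $s_j=A^{\pm1}$. The exit point depends continuously on the initial point. Fixing the initial $\xi_1$ and $z$, we obtain a retraction of the cube $[A^{-1},A]^J$ onto its boundary, which is impossible.

At the critical point, (5.6) gives for $0\le j<J$
$$\sum_{i>j}\int\mu_i\,\partial_\alpha u=0,\qquad\sum_{i>j}\int\mu_i\big((x-\xi_j)\cdot\nabla u+\nu u\big)=-L^{-2}.$$
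By the first identities, the centre $\xi_j$ in the second can be replaced by any point. Subtracting consecutive identities, we find for $i<J$ that $\mu_i$ is orthogonal to $\delta_i\partial_\alpha u$ and to $(x-\xi_i)\cdot\nabla u+\nu u$. The matrix of this linear system for $(c_{i\alpha})_\alpha$ is $\int\psi_1Z_\alpha Z_{\alpha'}+o(1)$, which is invertible. So $\mu_i=0$ for $i<J$, and $u$ solves (1.1) in $B(\xi_1,\delta_J/4)$.

Keep $L$ fixed, take $\xi_1$ in a fundamental domain, and let $J\to\infty$. Along a diagonal subsequence the parameters converge, and $u$ converges locally to a solution of (1.1) with
$$\tfrac12\sum_{j\ge1}U_j\le u\le2\sum_{j\ge1}U_j .$$
The ratios $\delta_{j+1}/\delta_j$ lie in $[\rho/A,\rho A]$. Hence $u\asymp\langle x\rangle^{-\nu}$, with constants depending on $L$, and $\sup u\le CL^{-\nu}$. Letting $L\to\infty$ gives the required sequence. ∎

## 6. Non-existence Results

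### 6.1. Proof of Theorem 1.5

Let $\Gamma=6\mathbb Z^n$ and $\mathcal C=[-3,3]^n$. Fix a smooth nonincreasing function $\kappa$ with $\kappa(t)=1-t$ for $t\le1$ and $\kappa(t)=-1$ for $t\ge4$. For $\varepsilon<\frac18$ put
$$K(x)=\kappa\big(\operatorname{dist}(x,\Gamma)^2/\varepsilon^2\big).$$
Suppose that $u$ solves (1.1). Constants below are independent of $u$ and $\varepsilon$.

By (F3), $u\le C$ where $\operatorname{dist}(x,\Gamma)\ge\frac38$. For $z\in\Gamma$ let $M_z$ be the maximum of $u$ on $z+(\mathcal C\setminus B_{1/2})$. Harnack's inequality gives $u\ge cM_z$ on this set, and $M_z\le C$.

**Step 1: the positive part of $Ku^p$ is negligible.** Take $z=0$, and write $M=M_0$, $f=Ku^p$ and $S=\int_{B_1}f_+$. Testing the equation with approximations of $1_{\{u>M\}}$ gives $\int_{B_1\cap\{u>M\}}f\ge0$. Hence
$$\int_{B_1}|f|\le2S+CM^p.\tag{6.1}$$

Write $u=h+\psi$ in $B_1$, with $h$ harmonic and $\psi=0$ on $\partial B_1$. Elliptic estimates give $|h|+|\nabla h|+|\nabla\psi|\le CM$ on $\partial B_1$. Since $|f|\le M^p$ outside $B_{1/2}$, Green's formula and (6.1) also give $|\nabla\psi|\le C(S+M^p)$ there.

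The Pohozaev identity is
$$\frac1{p+1}\Big(\int_{\partial B_1}Ku^{p+1}-\int_{B_1}x\cdot\nabla K\,u^{p+1}\Big)=\int_{\partial B_1}\Big(\frac12|\nabla u|^2-u_r^2-\nu uu_r\Big).$$
Its right side vanishes when $u$ is replaced by $h$, so it is $O(M(S+M^p))$. We have $-x\cdot\nabla K\ge0$ in $B_1$, and $-x\cdot\nabla K=2|x|^2/\varepsilon^2$ in $B_\varepsilon$. Therefore
$$\int_{B_\varepsilon}\frac{|x|^2}{\varepsilon^2}u^{p+1}\le CM(S+M^p).$$

The function $|x|^{-2p}$ is locally integrable exactly when $n\ge5$. As $f_+$ vanishes on $B_1\setminus B_\varepsilon$, Hölder's inequality yields
$$S^{p+1}\le\Big(\int_{B_\varepsilon}\frac{|x|^2}{\varepsilon^2}u^{p+1}\Big)^p\int_{B_\varepsilon}\Big(\frac\varepsilon{|x|}\Big)^{2p}\le C\varepsilon^nM^p(S+M^p)^p .$$
It follows that $S\le\tau(\varepsilon)M^p$, where $\tau(\varepsilon)\to0$ as $\varepsilon\to0$. By (6.1) and Green's formula, $\int_{\mathcal C}u\le CM$. The same bounds hold in every cell.

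**Step 2: averaging.** Let $\varrho(x)=e^{-\langle x\rangle}$ and $\tilde u=\varrho*u$. This is well defined, because $u$ and $f$ have uniformly bounded $L^1$ norms on cells. For $y\in z+\mathcal C$ we have $\varrho(x-y)\asymp\varrho(x-z)$. In that cell $\int f_-\ge cM_z^p$ and $\int f_+\le\tau(\varepsilon)M_z^p$. For small $\varepsilon$, Jensen's inequality gives
$$\Delta\tilde u=-\varrho*f\ge c\sum_{z\in\Gamma}\varrho(x-z)M_z^p\ge c\,\tilde u^p\quad\text{in }\mathbb R^n.$$
By (F3), $\tilde u\equiv0$, a contradiction. ∎

### 6.2. Proof of Theorem 1.1

If $K\equiv0$, take $u\equiv1$. If $K$ is nonconstant and positive somewhere, a bounded complete solution is given by Theorem A, Theorem 1.2 or Theorem 1.3, according as $\bar K$ is negative, zero or positive. If $K$ is a positive constant, no solution is complete by [4].

It remains to consider $K\le0$ with $K\not\equiv0$. Suppose that $u$ is a bounded solution. Suitable lattice translates of $u$ converge to a solution which attains the value $\sup u>0$ as its maximum. This limit is subharmonic, hence constant, and so $K\equiv0$. Thus no bounded solution exists.

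Finally, let such a $K$ be real analytic. We show that every solution is bounded. For small $s>0$, the function $|K|^{-s/(p-s)}$ is integrable on $\mathbb T$. Fix any centre, put $S(r)=\sup_{B_r}u$, and let $1\le r<R\le2$ and $r'=(r+R)/2$. Testing the equation with a cutoff gives
$$\int_{B_{r'}}|K|u^p\le C(R-r)^{-2}S(R).$$
The local maximum principle for subharmonic functions and Hölder's inequality then give
$$S(r)\le C(R-r)^{-n/s}\|u\|_{L^s(B_{r'})}\le C(R-r)^{-n/s-2/p}S(R)^{1/p}.$$
Iterating with the radii $2-2^{-i}$ yields $S(1)\le C$, independently of the centre. ∎

## Appendix A. Proof of Proposition 3.1

Write $f=\Delta\psi$ with $\|\psi\|_*=\|f\|_{\mathcal Y}$, and subtract $\psi$ from the unknown. This reduces the problem to a right side $g$ with $\|g\|_{\beta+2}\le1$. It suffices to bound the solution, apart from its component $dY$, in $\|\cdot\|_\beta$. Interior estimates then give the bound in $\|\cdot\|_*$.

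For $n=3,4$, the integrals $\int gZ$ and $\int g\,\partial_jw$ converge, since $\beta>2m$ and $\beta>3m-1$. Also $\int Z\,\mathcal AY=|\mathbb S^{n-1}|$. We choose $d$ and $c$ so that $g+\sum c_j\zeta_j-d\,\mathcal AY$ is orthogonal to $Z$ and to every $\partial_jw$, and rename this function $g$. For $n\ge5$ we take $c=0$.

Decompose $g=g_0(r)+\sum_jg_j(r)y_j/r+g^\perp$ into spherical harmonics of degree $0$, degree $1$ and degree at least $2$.

**Degree 0.** For $n\ge5$, take the regular radial solution vanishing at the origin. The roots of (3.3) have real part at most $-\min\{m,3\}<-\frac18$. So this solution is $O(\langle r\rangle^{-\beta})$.

For $n=3,4$, take
$$\phi_0(r)=Y_0(r)\int_0^rZg_0\,t^{n-1}dt+Z(r)\int_r^\infty Y_0g_0\,t^{n-1}dt .$$
It is bounded near $0$. By orthogonality the first integral equals $-\int_r^\infty Zg_0t^{n-1}dt$, so $\phi_0=O(r^{-\beta})$ at infinity.

**Degree 1.** Let $z=-w'$. Since $z(r)/r=p\sigma\int_0^1w(rt)^qt^{n-1}dt$, we have $z\asymp r\langle r\rangle^{-m-2}$ and $rz'\le z$. Differentiating the equation for $w$ gives $\mathcal Az=(n-1)r^{-2}z$. The required coefficient of $y_j/r$ is
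$$\phi_j(r)=z(r)\int_0^r\frac1{z(s)^2s^{n-1}}\int_0^sz\,g_j\,t^{n-1}dt\,ds .$$
For large $s$ the inner integral is $O(s^{3m-1-\beta})$. When $n\ge5$, this holds because the exponent is positive. When $n=3,4$, it holds because the integral over $(0,\infty)$ vanishes. As $\beta<m+1$, it follows that $\phi_j=O(\langle r\rangle^{-\beta})$.

**Higher degrees.** Suppose that $\phi$ contains only degrees at least $2$ and $\mathcal A\phi=g^\perp$. Then $N(r)=\|\phi(r\,\cdot)\|_{L^2(\mathbb S^{n-1})}$ satisfies, weakly,
$$\mathcal MN:=\Big(-\Delta+\frac{2n}{r^2}-P\Big)N\le C\|g^\perp\|_{\beta+2}\langle r\rangle^{-\beta-2}.$$
Moreover $N=o(r^{1+s})$ at $0$ for every $s<1$. For $0<s<1$, the inequality $rz'\le z$ gives
$$\mathcal M(r^sz)=r^{s-2}z\Big(n+1-s\big(s+n-2+2rz'/z\big)\Big)\ge\big(n+1-s(s+n)\big)r^{s-2}z>0.$$

Take $s=m+1-\beta$. Then $r^sz\le C\langle r\rangle^{-\beta}$ and $r^{s-2}z\ge c\langle r\rangle^{-\beta-2}$. The maximum principle for $N/(r^sz)$ gives uniqueness for the Dirichlet problem on each ball within these degrees. Existence follows from the Fredholm alternative, with a bound $N\le C\langle r\rangle^{-\beta}$ independent of the radius.

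Interior estimates make this bound pointwise, and exhaustion gives an entire solution. Comparison with $r^{s'}z$, where $s<s'<1$, shows that it is unique among functions of these degrees which are $O(\langle r\rangle^{-\beta})$. It therefore depends linearly on $g$.

Finally, for $n=3,4$ we add a combination of the functions $\partial_jw$ to obtain $\int\zeta_j\phi=0$. These functions lie in $\mathcal X$ and are annihilated by $\mathcal A$. ∎

## References

[1] G. Allaire, A. Piatnitski, *Homogenization of nonlinear reaction-diffusion equation with a large reaction term*, Ann. Univ. Ferrara 56 (2010).

[2] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).

[3] B. Bianchini, L. Mari, M. Rigoli, *Yamabe type equations with a sign-changing nonlinearity, and the prescribed curvature problem*, arXiv:1404.3118.

[4] L. Caffarelli, B. Gidas, J. Spruck, *Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth*, Comm. Pure Appl. Math. 42 (1989).

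[5] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conf. Ser. Math. 38, 1978.

[6] J. Dávila, M. del Pino, M. Musso, J. Wei, *Standing waves for supercritical nonlinear Schrödinger equations*, J. Differential Equations 236 (2007).

[7] M. del Pino, J. Dolbeault, M. Musso, *"Bubble-tower" radial solutions in the slightly supercritical Brezis–Nirenberg problem*, J. Differential Equations 193 (2003).

[8] M. del Pino, J. Wei, W. Yao, *Intermediate reduction method and infinitely many positive solutions of nonlinear Schrödinger equations with non-symmetric potentials*, Calc. Var. Partial Differential Equations 53 (2015).

[9] W.-Y. Ding, W.-M. Ni, *On the elliptic equation $\Delta u+Ku^{(n+2)/(n-2)}=0$ and related topics*, Duke Math. J. 52 (1985).

[10] J. Escobar, R. Schoen, *Conformal metrics with prescribed scalar curvature*, Invent. Math. 86 (1986).

[11] D. Joseph, T. Lundgren, *Quasilinear Dirichlet problems driven by positive sources*, Arch. Rational Mech. Anal. 49 (1973).

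[12] J. Kazdan, F. Warner, *Scalar curvature and conformal deformation of Riemannian structure*, J. Differential Geom. 10 (1975).

[13] J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957).

[14] T. Li, J. Wei, H. Yang, *Infinitely many solutions for the prescribed scalar curvature problem with volcano-like curvature*, arXiv preprint, 2025.

[15] Y.Y. Li, *On $-\Delta u=K(x)u^5$ in $\mathbb R^3$*, Comm. Pure Appl. Math. 46 (1993).

[16] Y.Y. Li, *Prescribing scalar curvature on $S^n$ and related problems, Part I*, J. Differential Equations 120 (1995).

[17] Y.Y. Li, J. Wei, H. Xu, *Multi-bump solutions of $-\Delta u=K(x)u^{(n+2)/(n-2)}$ on lattices in $\mathbb R^n$*, J. Reine Angew. Math. 743 (2018).

[18] Y. Li, Y. Wu, J. Zhou, *Counterexamples to prescribed scalar curvature in the null case*, arXiv:2610.18432.

[19] R. Mazzeo, F. Pacard, *Constant scalar curvature metrics with isolated singularities*, Duke Math. J. 99 (1999).

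[20] W.-M. Ni, *On the elliptic equation $\Delta u+K(x)u^{(n+2)/(n-2)}=0$, its generalizations, and applications in geometry*, Indiana Univ. Math. J. 31 (1982).

[21] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957).

[22] R. Schoen, *The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation*, Comm. Pure Appl. Math. 41 (1988).
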